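\documentclass{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fb}{f_{\beta}}
\newcommand{\dx}{\,\text{\rm d}x}

\begin{document}

\title[Partial Quotients and Measurable Functions]{Large Partial Quotients and the\\
Representation of Measurable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes and Vaaler deduced from a martingale theorem of Gundy that every
almost everywhere finite measurable function is the sum of a series taken
over the convergents and intermediate convergents to its argument. We give a
short direct proof, in which the coefficients are defined by a single
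recursive formula and no martingales occur. The coefficients are supported on
a set that is independent of the function, and the function may take infinite
values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the set of irrational numbers in $(0,1)$, equipped with
Lebesgue measure $|\cdot|$. We use $\Omega$ in place of the irrational points
of $\R/\Z$, and we represent the elements of $\Q/\Z$ by the rational numbers in
$(0,1]$. The {\it height} $h(\beta)$ of a rational number $\beta$ is its
denominator in lowest terms.

A point $\alpha=[0;a_1,a_2,\dots]$ of $\Omega$ has convergents $p_n/q_n$, where
$p_{-1}=q_0=1$, $p_0=q_{-1}=0$, and
\[
p_n=a_np_{n-1}+p_{n-2},\qquad q_n=a_nq_{n-1}+q_{n-2}\qquad(n\ge1).
\]
For the elementary theory we refer to \cite{khinchin}. In particular, each
rational number in $(0,1)$ has exactly two continued fraction expansions,
\begin{equation}\label{two}
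[0;b_1,\dots,b_{n-1},m]=[0;b_1,\dots,b_{n-1},m-1,1],\quad\text{where } m\ge2.
\end{equation}
We call the one on the left the {\it short} expansion. The convergents and
intermediate convergents to $\alpha$ fall into the blocks
\[
E_n(\alpha)=\big\{[0;a_1,\dots,a_{n-1},m]:1\le m\le a_n\big\},\qquad n=1,2,\dots.
\]
Given a map $c:\Q/\Z\to\R$, put $S_0=0$ and
\begin{equation}\label{SN}
S_N(\alpha)=\sum_{n=1}^N(-1)^{n-1}q_{n-1}(\alpha)\sum_{\beta\in E_n(\alpha)}c(\beta).
\end{equation}
A.~K.~Haynes and J.~D.~Vaaler \cite[Theorem 2]{hv} proved that every
measurable function which is finite almost everywhere is the almost everywhere
limit of such sums. Our purpose is to give a simple proof of their theorem. We
obtain it in the following stronger form, where $P$ is the union of the sets
\[
P_n=\big\{[0;b_1,\dots,b_{n-1},n+1]:b_1,\dots,b_{n-1}\ge1\big\},\qquad n=1,2,\dots.
\]

\begin{theorem}\label{main}
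For every measurable function $F:\Omega\to\R\cup\{\pm\infty\}$ there is a map
$c:\Q/\Z\to\R$, vanishing outside $P$, such that
\[
\lim_{N\to\infty}S_N(\alpha)=F(\alpha)
\]
for almost all $\alpha$ in $\Omega$.
\end{theorem}

\noindent The idea is to choose $c$ so that the partial sum is reset to an
approximation of $F$ whenever $a_n>n$. At other times the sum does not move,
except immediately after an index with $a_n=n$. Resets occur infinitely often
because $\sum 1/n$ diverges, and exceptions occur finitely often because
$\sum1/n^2$ converges. The whole proof is in Section 2. Apart from basic
identities for continued fractions, it uses only the easy half of the
Borel--Cantelli lemma and Lebesgue's differentiation theorem for bounded
functions.

The argument in \cite{hv} concerns a family of step functions $\fb$, a variant
of which appears in work of Hata \cite{hata}. These are shown to form a
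complete orthonormal system of martingale differences, and then the
representation theorem of R.~F.~Gundy \cite[Theorem 2.1(a)]{gundy} is quoted.
Gundy's theorem extends a result of Bari on Haar series (see \cite{golubov}).
Another route is through Lusin's theorem that an almost everywhere finite
measurable function is almost everywhere the derivative of a continuous
function \cite[Chapter VII]{saks}. In both cases the main difficulty lies in
the quoted theorem, and we use neither.

Gundy's result was extended by Davtyan \cite{davtyan}, who obtained absolutely
convergent series, and by Lamb \cite{lamb}, who considered general filtrations
and also studied infinite limits. We therefore claim no priority for those two
phenomena. The principle of making a correction at the cost of a large error
on a small set is also classical, and goes back at least to Lusin. The point
here is that the events $a_n>n$ and $a_n=n$ carry out all the corrections and
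locate all the errors, by a schedule that does not depend on $F$.

The last two sections, which are not needed for Theorem \ref{main}, give short
proofs of the other two theorems in the introduction of \cite{hv}. For a
rational number $\beta$ in $(0,1)$, let $\beta'<\beta<\beta''$ be consecutive
terms of the Farey sequence of order $h(\beta)$. Define $\fb$ on $\Omega$ to be
$h(\beta')$ on $(\beta',\beta)$, to be $-h(\beta'')$ on $(\beta,\beta'')$, and
to be $0$ elsewhere. For $\beta=1$, which represents the zero of $\Q/\Z$, let
$\fb=1$. The following is \cite[Theorem 1]{hv}.

\begin{theorem}\label{values}
Let $\alpha\in\Omega$ and $\beta\in\Q/\Z$. If $\beta\in E_n(\alpha)$ then
$\fb(\alpha)=(-1)^{n-1}q_{n-1}(\alpha)$. If $\beta$ lies in none of the blocks
$E_n(\alpha)$ then $\fb(\alpha)=0$.
\end{theorem}

\noindent With this formula our construction also gives the ungrouped form
\cite[Theorem 8]{hv} of the representation theorem, for all orderings of
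$\Q/\Z$ at once.

\begin{corollary}\label{absolute}
If $F$ is finite almost everywhere, then the map $c$ in Theorem \ref{main} can
be chosen so that $\sum_\beta c(\beta)\fb(\alpha)$ converges absolutely to
$F(\alpha)$ for almost all $\alpha$.
\end{corollary}

In Section 4 we truncate by height, and consider the finite sums
\[
T_Q(\alpha)=\sum_{n\ge1}(-1)^{n-1}q_{n-1}(\alpha)
\sum_{\substack{\beta\in E_n(\alpha)\\h(\beta)\le Q}}c(\beta).
\]
The next result is \cite[Theorem 3]{hv}. Our proof of it uses standard
martingale devices.

\begin{theorem}\label{dichotomy}
Assume that $c(\beta)h(\beta)$ is bounded. Let $\cc\subseteq\Omega$ be the set
on which $T_Q$ has a finite limit, $\D$ the set on which
$\liminf T_Q=-\infty$ and $\limsup T_Q=+\infty$, and $\E$ the set on which
\begin{equation}\label{square}
\sum_{n=1}^\infty q_{n-1}(\alpha)^2\sum_{\beta\in E_n(\alpha)}c(\beta)^2
\end{equation}
is finite. Then $|\cc\cup\D|=1$ and $|\cc\setminus\E|=|\E\setminus\cc|=0$.
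\end{theorem}

\section{The Construction of the Coefficients}

Fix positive integers $b_1,\dots,b_{n-1}$. The points of $\Omega$ whose
expansions begin with these integers form a {\it cylinder} of order $n-1$. They
are the values at irrational $t>1$ of the function
\[
\phi(t)=[0;b_1,\dots,b_{n-1},t]=\frac{tp_{n-1}+p_{n-2}}{tq_{n-1}+q_{n-2}},
\]
and the $n$th partial quotient of $\phi(t)$ is the integer part of $t$. Since
$p_{n-2}q_{n-1}-p_{n-1}q_{n-2}=(-1)^{n-1}$, we have
\begin{equation}\label{phi}
\phi(t)-\frac{p_{n-1}}{q_{n-1}}=\frac{(-1)^{n-1}}{q_{n-1}^2(t+\theta)},
\quad\text{where}\quad\theta=\frac{q_{n-2}}{q_{n-1}}\in[0,1].
\end{equation}
Thus the cylinder consists of the irrational points of an interval of length at
most $q_{n-1}^{-2}$.

The first lemma is a case of the classical Borel--Bernstein theorem
\cite[Theorem 30]{khinchin} and of the estimate behind it. We include the usual
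proof.

\begin{lemma}\label{digits}
For almost all $\alpha$ we have $a_n>n$ for infinitely many $n$, and $a_n=n$
for only finitely many $n$.
\end{lemma}

\begin{proof}
By (\ref{phi}), the points with $a_n\ge m$ occupy the proportion
$(1+\theta)/(m+\theta)$ of a cylinder of order $n-1$. So in each such cylinder
the conditions $a_n>n$ and $a_n=n$ have the respective proportions
\[
\frac{1+\theta}{n+1+\theta}\ge\frac1{n+1}
\qquad\text{and}\qquad
\frac{1+\theta}{(n+\theta)(n+1+\theta)}\le\frac2{n^2}.
\]
By the first bound, the set on which $a_n\le n$ for all $K\le n\le L$ has
measure at most $\prod_{n=K}^L n/(n+1)=K/(L+1)$. For each $K$ this tends to $0$
as $L\to\infty$, which proves the first assertion. The second follows from the
second bound and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{approx}
For every measurable $F:\Omega\to\R\cup\{\pm\infty\}$ there are functions
$G_n:\Omega\to\R$ such that $G_n(\alpha)$ depends only on $a_1,\dots,a_{n-1}$,
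and $G_n\to F$ almost everywhere.
\end{lemma}

\begin{proof}
Put $g=\arctan F$, with $\arctan(\pm\infty)=\pm\pi/2$. Let $g_n(\alpha)$ be the
mean of $g$ over the cylinder of order $n-1$ containing $\alpha$. Lebesgue's
differentiation theorem states that, for almost all $\alpha$, the mean of $g$
over an interval containing $\alpha$ tends to $g(\alpha)$ as the length of the
interval tends to $0$. Hence $g_n\to g$ almost everywhere, and we may take
$G_n=\tan\big(\tfrac{n}{n+1}g_n\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Short expansions are unique, so a point of $P$ determines the index $n$ and the
integers $b_1,\dots,b_{n-1}$ that define it. Let us see which of the points
$[0;a_1,\dots,a_{n-1},m]$ of $E_n(\alpha)$ belong to $P$.
\begin{itemize}
\item[(a)] If $m\ge2$ the expansion is short. The point is in $P$ exactly when
$m=n+1$, and it is then in $P_n$. This value of $m$ occurs exactly when $a_n>n$.
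\item[(b)] If $m=1$ and $n\ge2$, the short expansion is
$[0;a_1,\dots,a_{n-2},a_{n-1}+1]$. The point is in $P$ exactly when
$a_{n-1}=n-1$, and it is then in $P_{n-1}$.
\end{itemize}
In the remaining case $m=n=1$ the point is $1$, which is not in $P$.

Take $G_n$ from Lemma \ref{approx} and set $c=0$ outside $P$. We define $c$ on
$P_1,P_2,\dots$ in turn. Once $c$ is known on $P_k$ for all $k<n$, the function
$S_{n-1}$ is determined, by (a) and (b). We then put
\begin{equation}\label{recursion}
c\big([0;a_1,\dots,a_{n-1},n+1]\big)
=(-1)^{n-1}\,\frac{G_n(\alpha)-S_{n-1}(\alpha)}{q_{n-1}(\alpha)}.
\end{equation}
The right side depends only on $a_1,\dots,a_{n-1}$, so this defines $c$ on
$P_n$.

Now let $\alpha$ satisfy the conclusion of Lemma \ref{digits}, and suppose that
$G_n(\alpha)\to F(\alpha)$. Almost all points have these properties. Choose
$K\ge2$ so that $a_{n-1}\ne n-1$ for all $n\ge K$. For such $n$ case (b)
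contributes nothing to (\ref{SN}), and so (a) and (\ref{recursion}) give
\begin{equation}\label{reset}
S_n(\alpha)=\begin{cases}G_n(\alpha)&\text{if $a_n>n$},\\
S_{n-1}(\alpha)&\text{if $a_n\le n$}.\end{cases}
\end{equation}
Let $k_1<k_2<\cdots$ be the infinitely many indices $n\ge K$ with $a_n>n$. By
(\ref{reset}) we have $S_N(\alpha)=G_{k_j}(\alpha)$ for $k_j\le N<k_{j+1}$.
Therefore $S_N(\alpha)\to F(\alpha)$.
\end{proof}

The proof works for any sequence $G_n$ with the properties in Lemma
\ref{approx}. In particular, $c(1/2)=G_1$ may be any real number. This recovers
the observation in \cite{hv} that $F$ does not determine the coefficients.

\section{The Step Functions}

We use one standard fact about Farey fractions (see \cite[Chapter III]{hw}). If
$a/b<r/s$ and $br-as=1$, then the mediant $(a+r)/(b+s)$ is the only fraction
strictly between them with denominator at most $b+s$.

\begin{proof}[Proof of Theorem \ref{values}]
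The point $\beta=1$ lies in $E_1(\alpha)$ and in no other block, and
$\fb(\alpha)=1=q_0$. Otherwise let $\beta=[0;b_1,\dots,b_{n-1},m]=\phi(m)$ be
the short expansion, with $\phi$ as in Section 2. By (\ref{two}), the point
$\beta$ lies in a block of $\alpha$ exactly when $\alpha=\phi(t)$ for an
irrational $t$ satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $t>m$, in which case the block is $E_n(\alpha)$;
\item[(ii)] $m-1<t<m$, in which case the block is $E_{n+1}(\alpha)$.
\end{itemize}
The fractions $\phi(\infty)=p_{n-1}/q_{n-1}$ and $\phi(m-1)$ have determinant
$\pm1$ and mediant $\beta$. So they are the two neighbors of $\beta$, and by
(\ref{phi}) the first is $\beta'$ for odd $n$ and $\beta''$ for even $n$. The
definition of $\fb$ now gives the value $(-1)^{n-1}q_{n-1}$ in case (i), the
value
\[
(-1)^n\big((m-1)q_{n-1}+q_{n-2}\big)=(-1)^nq_n(\alpha)
\]
in case (ii), and the value $0$ at all other points.
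\end{proof}

\begin{proof}[Proof of Corollary \ref{absolute}]
The functions $G_n$ now converge to $F$ in measure. Choose $n_1<n_2<\cdots$ so
that $|G_{n_i}-F|\le2^{-i}$ outside a set of measure at most $2^{-i}$. Replace
$G_n$ by $G_{n_i}$ for $n_i\le n<n_{i+1}$, and by $0$ for $n<n_1$. The new
sequence has the properties in Lemma \ref{approx}, and the Borel--Cantelli
lemma shows that $\sum_n|G_{n+1}-G_n|$ is finite almost everywhere.

Construct $c$ from this sequence, and let $\alpha$ and $k_1<k_2<\cdots$ be as
in the proof of Theorem \ref{main}. By Theorem \ref{values}, the series
$\sum_\beta c(\beta)\fb(\alpha)$ is (\ref{SN}) with its blocks ungrouped.
Beyond the block $E_{k_1}(\alpha)$, only the blocks $E_{k_j}(\alpha)$ with
$j\ge2$ meet $P$, each in a single point. By (\ref{reset}) the corresponding
term is $G_{k_j}(\alpha)-G_{k_{j-1}}(\alpha)$. The absolute values of these
terms have sum at most $\sum_n|G_{n+1}(\alpha)-G_n(\alpha)|$, and the corollary
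follows.
\end{proof}

\section{Series with Bounded Increments}

Let $\M_q$ be the finite $\sigma$-algebra generated by the Farey intervals of
order $q$. Fix $q\ge2$. As $\beta$ runs over the fractions of height $q$, the
intervals $(\beta',\beta'')$ are distinct Farey intervals of order $q-1$, and
$h(\beta')+h(\beta'')=q$. The two parts of $(\beta',\beta'')$ have lengths
$1/(qh(\beta'))$ and $1/(qh(\beta''))$, so $\fb$ has integral $0$ and
$L^2$-norm $1$. Hence the functions
\[
U_q=\sum_{h(\beta)=q}c(\beta)\fb
\]
are martingale differences with respect to the $\M_q$, and at each point at
most one term of $U_q$ is nonzero.

It also follows that the $\fb$ are orthonormal. Those with $h(\beta)\le Q$ are
equal in number to the Farey intervals of order $Q$, so they span the
$\M_Q$-measurable functions. As these intervals have length at most $1/Q$, the
system is complete in $L^2$, which is \cite[Theorem 4]{hv}.

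In the next proof we use the theorem that a nonnegative martingale has a finite
limit almost everywhere (see \cite[Section 4.2]{durrett}).

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Theorem \ref{values} and the preceding remarks, $T_Q=U_1+\dots+U_Q$, and the
series (\ref{square}) equals $\sum_qU_q(\alpha)^2$. The sets $\cc$, $\D$ and
$\E$ are unchanged if we alter $c(1)$ or multiply $c$ by a positive constant.
Since $|\fb|\le h(\beta)$, we may assume that $U_1=0$ and $|U_q|\le\frac12$ for
all $q$.

Fix a positive integer $L$. Let $V_q=U_q$ where $T_j\le L$ for all $j<q$, and
let $V_q=0$ elsewhere. Then $W_Q=V_1+\dots+V_Q$ is a martingale bounded above
by $L+1$, so it has a finite limit almost everywhere. For $|u|\le\frac12$ we
have $e^u\ge1+u+u^2/4$. Put $u=V_q$, multiply by $e^{W_{q-1}}$, and integrate.
The linear term vanishes, and summation over $q$ gives
\[
\sum_{q=2}^Q\int_\Omega e^{W_{q-1}}V_q^2\dx\le4\int_\Omega e^{W_Q}\dx\le4e^{L+1}.
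\]
Thus $\sum_qe^{W_{q-1}}V_q^2$ is finite almost everywhere. Because $W_q$
converges, the same is true of $\sum_qV_q^2$. On the set where
$\sup_QT_Q\le L$ we have $V_q=U_q$ for all $q$, so almost every point of that
set is in $\cc\cap\E$. Letting $L$ vary, and repeating the argument with $-c$,
we find that almost every point outside $\D$ is in $\cc\cap\E$. Since $\cc$ and
$\D$ are disjoint, this proves that $|\cc\cup\D|=1$ and $|\cc\setminus\E|=0$.

Finally, the Riesz products $R_Q^{\pm}=\prod_{q\le Q}(1\pm U_q)$ are positive
martingales, so both have finite limits almost everywhere. On $\E$ their
product $\prod_{q\le Q}(1-U_q^2)$ has a positive limit. Hence $\log R_Q^+$ has
a finite limit almost everywhere on $\E$. As $|u-\log(1+u)|\le u^2$ for
$|u|\le\frac12$, the difference $T_Q-\log R_Q^+$ also has a finite limit on
$\E$. Therefore $|\E\setminus\cc|=0$.
\end{proof}

\end{document}
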